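\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand\oh{{\mathbf 0}}
\newcommand\bd{{\mathbf d}}
\newcommand\ba{{\mathbf a}}
\newcommand\bs{{\mathbf s}}
\newcommand\res{{\,\upharpoonright\,}}
\newcommand\cG{{\mathcal G}}
\newcommand\wtt{{\mathrm{wtt}}}
\DeclareMathOperator{\dom}{dom}

\begin{document}
\title[Jumps of maximal degrees]{The jumps of the maximal $\omega$-c.e.\ Turing degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every Turing degree that is c.e.\ in and above~$\oh'$ is the jump
of a maximal incomplete $\omega$-c.e.\ degree. In particular, there is a low
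maximal $\omega$-c.e.\ degree, so Robinson's splitting theorem fails over a low
$\omega$-c.e.\ degree. In the other direction, we show that~$\oh'$ splits in the
$\omega$-c.e.\ degrees over every low$_2$ d.c.e.\ degree.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a set~$A$ has a computable approximation starting from the empty
set. We call~$A$ \emph{d.c.e.} if the approximation changes at most twice at each
argument, and \emph{$\omega$-c.e.} if the number of changes at~$x$ is bounded by a
computable function of~$x$. A Turing degree is d.c.e.\ or $\omega$-c.e.\ if one of
its members is. These are levels of the hierarchy of Ershov~\cite{Er68}.

\begin{definition}
An $\omega$-c.e.\ degree $\bd<\oh'$ is a \emph{maximal $\omega$-c.e.\ degree} if no
$\omega$-c.e.\ degree lies strictly between~$\bd$ and~$\oh'$. Maximal d.c.e.\ degrees
are defined in the same way.
\end{definition}

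Maximal degrees exist at both levels, by the Nondensity Theorem of Cooper,
Harrington, Lachlan, Lempp and Soare~\cite{CHLLS91}. Lempp, Liu, Liu, Ng, Peng and
Wu~\cite{LLLNPW} extended this by realizing every finite distributive lattice as a
final segment, again at both levels. Neither construction controls the jump, and
it is natural to ask how weak a maximal degree can be.

The known results are negative. Robinson~\cite{Ro71} showed that a c.e.\ degree
splits over every low c.e.\ degree below it. Arslanov, Cooper and Li~\cite{ACL00}
stated an extension to arbitrary low $\Delta^0_2$ sets, and later gave a corrected
proof for the d.c.e.\ degrees~\cite{ACL04}. Their work and that of Downey and
Yu~\cite{DY04} gives the following.

\begin{theorem}[\cite{ACL04,DY04}]
No maximal d.c.e.\ degree is low.
\end{theorem}

This leaves two questions. Does the theorem persist at level~$\omega$? Can a maximal
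degree, at either level, be low$_2$? There is some evidence on each side of the
second question. Cooper~\cite{Co91} proved that the low$_2$ $n$-c.e.\ degrees are
dense, while Cooper and Li~\cite{CL02} built a low$_2$ c.e.\ degree over
which~$\oh'$ does not split in the c.e.\ degrees. To our knowledge, no maximal degree
was known to be low$_2$. We settle both questions at level~$\omega$ by determining
all the possible jumps.

\begin{theorem}\label{thm:main}
A Turing degree is the jump of a maximal $\omega$-c.e.\ degree if and only if it is
c.e.\ in and above~$\oh'$. In particular, there is a low maximal $\omega$-c.e.\ degree.
\end{theorem}

So maximality places no restriction on the jump. It also follows that Robinson's
theorem cannot be extended to all low $\Delta^0_2$ sets, even if the two halves of
the splitting are allowed to be $\omega$-c.e.

\begin{corollary}
There is a low $\omega$-c.e.\ degree~$\bd$ such that, whenever $\ba_0$ and~$\ba_1$ are
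$\omega$-c.e.\ degrees with $\ba_0\cup\ba_1\cup\bd=\oh'$, we have $\ba_0\cup\bd=\oh'$ or
$\ba_1\cup\bd=\oh'$.
\end{corollary}

\begin{proof}
Let $\bd$ be low and maximal. Some~$\ba_i$ is not below~$\bd$, and then
$\ba_i\cup\bd$ is an $\omega$-c.e.\ degree strictly above~$\bd$.
\end{proof}

Our second theorem shows that a low$_2$ d.c.e.\ degree cannot behave in this way.

\begin{theorem}\label{thm:split}
If $\bd$ is a low$_2$ d.c.e.\ degree, then there are $\omega$-c.e.\ degrees $\ba_0$
and~$\ba_1$ strictly between $\bd$ and~$\oh'$ with $\ba_0\cup\ba_1=\oh'$.
\end{theorem}

We do not settle whether a maximal d.c.e.\ degree can be low$_2$. The constructions
of~\cite{CHLLS91,LLLNPW}, when run against all $\omega$-c.e.\ sets, produce d.c.e.\
degrees that are maximal among the $\omega$-c.e.\ degrees. Theorem~\ref{thm:split}
shows that these are never low$_2$. A positive answer would therefore have to use
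the difference between d.c.e.\ and $\omega$-c.e.\ opponents.

The proof of Theorem~\ref{thm:main} starts from the central device
of~\cite{LLLNPW}, which goes back to~\cite{CHLLS91}. There, a strategy prepares
finitely many computations, together with a \emph{decision map} that selects one of
them according to the behavior of the opponent's sets. Enough room to follow the
decision map can be reserved in advance, because those sets change a computably
bounded number of times. For us, a decision map is a winning strategy in a finite
game, and the reserved room becomes a bound on the use of an oracle construction.

Several other ideas are borrowed. Forcing divergence by protecting finitely many
auxiliary reals is the method of Kumabe and Slaman (see~\cite{SS99}), which extends
the coding of Posner and Robinson~\cite{PR81}. The jump is coded as in
Shoenfield~\cite{Sh59}. Single degrees that cup all nonzero c.e.\ degrees to~$\oh'$
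are studied in~\cite{LSW06,Le07}. The new ingredient is rule~\ref{L2} below, which
lets us keep a computation divergent forever while still meeting the maximality
requirements.

We use only oracle constructions and finite injury, as in~\cite{So87}.
Section~\ref{sec:basics} introduces the games, Sections~\ref{sec:req}
and~\ref{sec:full} prove Theorem~\ref{thm:main}, and Section~\ref{sec:split} proves
Theorem~\ref{thm:split}.

\section{Basics on Words and Games}\label{sec:basics}

\subsection{Listing the $\omega$-c.e.\ degrees}

Let $K$ be the halting set. We write $A\le_\wtt B$ if $B$ computes~$A$ with a
computable bound on the use. A set is $\omega$-c.e.\ if and only if it is
$\le_\wtt K$ (see~\cite[Section~1.4]{Ni09}).

\begin{lemma}\label{lem:list}
There are sets $U_0,U_1,\dots$ such that $\bigoplus_jU_j$ is $\omega$-c.e.\ and every
$\omega$-c.e.\ degree contains some~$U_j$.
\end{lemma}

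\begin{proof}
Let $j=\langle a,b\rangle$. Put $U_j(\langle x,r\rangle)=0$ unless $\varphi_b(x)$ halts in
exactly~$r$ steps. If it does, follow the values $\varphi_a(x,0),\varphi_a(x,1),\dots$ for
as long as they are defined, lie in $\{0,1\}$, and have changed at most
$\varphi_b(x)$ times. Let $U_j(\langle x,r\rangle)$ be the last value followed, or~$0$ if
there is none. The number of changes is bounded computably in $j,x,r$. If
$\varphi_a$ and~$\varphi_b$ witness that $A$ is $\omega$-c.e., then $U_j\equiv_TA$.
\end{proof}

\subsection{Symbols and words}

We write $2^n$ for the set of binary strings of length~$n$. A \emph{label} is a pair
$(j,r)$ of natural numbers.

\begin{definition}
A \emph{symbol of level~$n$} is a quadruple $c=(X,\kappa,Y,v)$, where
$X\subseteq2^{n+1}$, $\kappa,v\in2^{n+1}$, and $Y$ is a set of pairs $(\ell,\rho)$ such
that $\ell=(j,r)$ is a label with $j,r\le n$, and $\rho\in2^{n+1}$. The members of~$Y$
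are called \emph{declarations}. A \emph{word} is a finite or infinite sequence
$c_0c_1\cdots$ in which $c_n$ has level~$n$.
\end{definition}

There are finitely many symbols of each level. The pair $(X,\kappa)$ is meant to say
that $K\res(n+1)=\kappa$ if $U_j\res(n+1)\in X$. A declaration $((j,r),\rho)$ is meant
to say that $U_j\res(n+1)=\rho$. The string~$v$ will be used to code the jump.

We regard an infinite word as a function oracle, and identify it with its graph.
For a finite word~$\sigma$, we write $\Phi^\sigma_m(t){\downarrow}$ if the computation halts
within $|\sigma|$ steps and queries only entries of~$\sigma$.

\subsection{Games}

\begin{definition}
A \emph{game} is a triple $\cG=(T,k,M)$, where
\begin{itemize}
\item $T$ is a computable set of finite words, closed under extension and given by
an index;
\item $k\in\omega$; and
\item $M$ maps a finite set of labels to subsets of $\{0,\dots,k-1\}$.
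\end{itemize}
A \emph{position} is a pair $(\sigma,\bar z)$, where $\sigma$ is a word of some
length~$n$ and $\bar z=(z_0,\dots,z_{k-1})$ is a tuple of strings in~$2^n$. An
\emph{extension} $\bar z^+$ of~$\bar z$ adds one bit to each coordinate. A symbol
$(X,\kappa,Y,v)$ of level~$n$ is \emph{legal} for~$\bar z^+$ in~$\cG$ if
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} no coordinate of $\bar z^+$ belongs to~$X$, and
\item\label{L2} whenever $(\ell,\rho)\in Y$ and $\ell\in\dom M$, we have $\rho=z^+_i$ for
some $i\in M(\ell)$.
\end{enumerate}
\end{definition}

In each round the opponent chooses an extension, and we answer with a legal
symbol. We are trying to reach~$T$. Let $W_0$ be the set of positions with
$\sigma\in T$. Let $W_{r+1}$ consist of $W_r$ and all positions $(\sigma,\bar z)$ such
that for every extension~$\bar z^+$ there is a legal~$c$ with
$(\sigma c,\bar z^+)\in W_r$.

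A position is \emph{winning} if it lies in some~$W_r$, and the least such~$r$ is its
\emph{rank}. The other positions are \emph{safe}. The sets~$W_r$ are uniformly
computable, so being winning is a $\Sigma^0_1$ property, uniformly in the game.

\begin{lemma}\label{lem:safe}
If $(\sigma,\bar z)$ is safe, then $\sigma\notin T$, and there is an extension~$\bar z^+$
such that $(\sigma c,\bar z^+)$ is safe for every legal~$c$.
\end{lemma}

\begin{proof}
The first claim is clear. If the second fails, then each of the finitely many
extensions has a legal symbol leading into some~$W_r$. Taking the largest of
these~$r$, we get $(\sigma,\bar z)\in W_{r+1}$.
\end{proof}

We call such a $\bar z^+$ a \emph{safe extension}. The next lemma lets us add
coordinates to a safe position.

\begin{lemma}\label{lem:enlarge}
Let $(T,k,M)$ and $(T,k',M')$ be games with $k\le k'$ and $\dom M\subseteq\dom M'$. Let
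$\pi$ be a partial map from $\{0,\dots,k'-1\}$ to $\{0,\dots,k-1\}$ with $\pi(i)=i$ for
$i<k$. Suppose that $\pi$ is defined on $M'(\ell)$ and maps it into $M(\ell)$, for each
$\ell\in\dom M$.

If $(\sigma,\bar z)$ is safe in the first game, and $(\sigma,\bar w)$ is a position of the
second with $w_i=z_{\pi(i)}$ for all $i\in\dom\pi$, then $(\sigma,\bar w)$ is safe in the
second game.
\end{lemma}

\begin{proof}
We show by induction on~$r$ that no such $(\sigma,\bar w)$ lies in the set~$W_r$ of the
second game. For $r=0$, note that $\sigma\notin T$. For the inductive step, take a safe
extension~$\bar z^+$. Put $w^+_i=z^+_{\pi(i)}$ for $i\in\dom\pi$, and extend the other
coordinates by~$0$. Any $c$ that is legal for~$\bar w^+$ in the second game is legal
for~$\bar z^+$ in the first. So $(\sigma c,\bar z^+)$ is safe, and the inductive
hypothesis applies to $(\sigma c,\bar w^+)$.
\end{proof}

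\section{The Requirements and Conflicts}\label{sec:req}

\subsection{The setup}

We prove the following more general statement.

\begin{theorem}\label{thm:general}
Suppose that $U=\bigoplus_jU_j\le_TK$, and that $J$ is c.e.\ in~$K$ with $K\le_TJ$. Then
there is a set $D\le_\wtt K\oplus U$ such that $D<_TK$, $D'\equiv_TJ$, and for each~$j$,
either $U_j\le_TD$ or $D\oplus U_j\equiv_TK$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:general}]
The jump of any degree below~$\oh'$ is c.e.\ in and above~$\oh'$. Conversely, let
$\bs$ be c.e.\ in and above~$\oh'$. Choose $J\in\bs$ c.e.\ in~$K$, and take the
sets~$U_j$ of Lemma~\ref{lem:list}. Then $D\le_\wtt K$, so $D$ is $\omega$-c.e. Its
degree~$\bd$ is incomplete and has jump~$\bs$. The join of~$\bd$ with any
$\omega$-c.e.\ degree is $\bd$ or~$\oh'$, so $\bd$ is maximal.
\end{proof}

\subsection{The requirements}

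We build an infinite word $D=c_0c_1\cdots$, where $c_n=(X_n,\kappa_n,Y_n,v_n)$. We also
build total functions $f\le_TK$ and $p\le_TJ$. The requirements are:
\begin{align*}
G&:\ D\le_\wtt K\oplus U,\\
C&:\ J(i)=\textstyle\lim_nv_n(i)\text{ for all }i,\\
S_j&:\ U_j\le_TD\ \text{ or }\ K\le_TD\oplus U_j,\\
R_m&:\ f(p(m))=
\begin{cases}
\Phi^D_m(p(m))+1&\text{if }\Phi^D_m(p(m)){\downarrow},\\
0&\text{otherwise.}
\end{cases}
\end{align*}

\begin{lemma}\label{lem:suffice}
These requirements imply Theorem~\ref{thm:general}.
\end{lemma}

\begin{proof}
By~$G$ we have $D\le_TK$. By~$R_m$ we have $f\ne\Phi^D_m$ for every~$m$. Since
$f\le_TK$, this gives $K\nleq_TD$. By~$C$ and the Limit Lemma, $J\le_TD'$.

Given~$e$, we can compute an index~$m$ such that $\Phi^D_m(t)\simeq\Phi^D_e(e)$ for
all~$t$. Then $e\in D'$ if and only if $f(p(m))>0$. Hence $D'\le_TJ$. The last clause
of the theorem follows from~$S_j$, as $D\oplus U_j\le_TK$.
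\end{proof}

\subsection{The conflicts for a single $U$-set}

This subsection is only motivation. Consider one set~$U_j$. We would like to meet
$S_j$ by putting initial segments of~$U_j$ into~$X_n$, with the correct~$\kappa_n$. A
word that makes a computation converge may contain an incorrect~$\kappa_n$, and then
its~$X_n$ must miss~$U_j$. So we ask~$K$ whether we can force convergence in a game
in which the opponent plays the bits of~$U_j$. If we can, the winning strategy is
our decision map, and we follow it along the true~$U_j$.

If we cannot, then the position is safe. We now take over the opponent's role and
play safe extensions forever. This defines finitely many \emph{protected} reals,
and the computation diverges as long as our symbols are legal. But \ref{L1}
prevents us from coding while $U_j$ agrees with a protected real. Each new
divergent computation brings new protected reals, so $U_j$ might be obstructed
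forever without being equal to any one of them. Giving up protected reals to make
room for coding would spoil the lowness of~$D$.

Rule~\ref{L2} removes this conflict. It allows declarations along the protected
reals, so whenever we may not code along~$U_j$, we may declare~$U_j$. Each time we
code, we start a new label for~$j$. If we code only finitely often, then the last
label gives a reduction of~$U_j$ to~$D$.

One difficulty remains. A winning strategy might declare a protected real that is
about to leave~$U_j$. We abandon the strategy at that moment and ask our question
again. For a given computation this happens only finitely often, since a real that
has left~$U_j$ never returns to it.

\section{The full construction}\label{sec:full}

\subsection{Phases and data}

The construction is computable in~$K$. It proceeds in \emph{steps} $n=0,1,\dots$, and
step~$n$ chooses~$c_n$. The steps are grouped into consecutive nonempty
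\emph{phases} $t=0,1,\dots$. Thus $t\le n$ whenever step~$n$ belongs to phase~$t$.

Fix an enumeration of~$J$ relative to~$K$. Let $J_t$ be the part enumerated in~$t$
steps, using only $K\res t$. Put $m_0=0$, and let $m_{t+1}$ be the largest
$m\le m_t+1$ such that $J_{t+1}\res m=J_t\res m$. Put $\alpha_t=J_t\res m_t$. Note that
$m_t\le t$.

Phase~$t$ works on the computation $\Phi_{m_t}(t)$. Let $\sigma_t$ be the word built
before this phase begins. The \emph{target} $T^t$ is the set of finite words having
an initial segment $\tau\supseteq\sigma_t$ such that
\begin{itemize}
\item $\Phi^\tau_{m_t}(t){\downarrow}$, and
\item every symbol of~$\tau$ after~$\sigma_t$ has $v\supseteq\alpha_t$.
\end{itemize}
This set is computable and closed under extension.

At the start of step~$n$ we have the word $\sigma=c_0\cdots c_{n-1}$, a \emph{current
game} $\cG=(T,k,M)$, a tuple $\bar z\in(2^n)^k$, and a \emph{current label}~$\ell_j$ for
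each~$j$. Initially $\cG=(\varnothing,0,\varnothing)$ and $\ell_j=(j,0)$. If step~$n$
belongs to phase~$t$, the following will hold at its start.
\begin{enumerate}[label=(I\arabic*)]
\item\label{I1} The position $(\sigma,\bar z)$ is safe in~$\cG$.
\item\label{I2} Every label in $\dom M$ is a current or former label of some $j\le t$.
If $\ell_j\in\dom M$, then
\[
\varnothing\ne\{i<k\mid z_i=U_j\res n\}\subseteq M(\ell_j).
\]
\end{enumerate}

From these data we define a \emph{trial game} and a \emph{trial position}. Put
\begin{align*}
k'&=k+t+1,\\
\bar w&=(z_0,\dots,z_{k-1},U_0\res n,\dots,U_t\res n),\\
E&=\{(j,i)\mid j\le t,\ i<k',\ w_i=U_j\res n\}.
\end{align*}
Let $M'$ have domain $\dom M\cup\{\ell_0,\dots,\ell_t\}$. Put
$M'(\ell_j)=\{i\mid(j,i)\in E\}$ for $j\le t$, and $M'(\ell)=\varnothing$ for the other
labels in its domain. The trial game is $\cG'=(T\cup T^t,k',M')$, and the trial
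position is $(\sigma,\bar w)$.

\subsection{The construction}

\subsubsection*{Coding moves}
A \emph{coding move} at step~$n$ of phase~$t$ is made as follows. Let $\bar z^+$ be the
least safe extension of~$\bar z$ in the current game. Call $j\le n$ \emph{free} if
$U_j\res(n+1)$ is not a coordinate of~$\bar z^+$. Choose~$c_n$ by setting
\begin{align*}
X_n&=\{\rho\in2^{n+1}\mid\rho\text{ is not a coordinate of }\bar z^+\},\\
\kappa_n&=K\res(n+1),\\
Y_n&=\{(\ell_j,U_j\res(n+1))\mid j\le n,\ j\text{ not free}\},
\end{align*}
and letting $v_n$ be $\alpha_t$ followed by zeros. Then replace $\bar z$ by~$\bar z^+$,
and give each free~$j$ the new label $\ell_j=(j,n+1)$.

\subsubsection*{Step $n$ of phase $t$}
Take the first case that applies.

\emph{Case 1: $\sigma\in T^t$.} Put $f(t)=\Phi^\sigma_{m_t}(t)+1$, make a coding move, and
end the phase.

\emph{Case 2: $(\sigma,\bar w)$ is safe in~$\cG'$.} Put $f(t)=0$. Replace $\cG$
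by~$\cG'$ and $\bar z$ by~$\bar w$. Then make a coding move and end the phase.

\emph{Case 3: Otherwise.} The trial position is winning. Its rank~$r$ is positive,
since $\sigma\notin T^t$, and $\sigma\notin T$ by~\ref{I1}. Let $\bar z^+$ be the least safe
extension of~$\bar z$ in~$\cG$, and put
\begin{align*}
\bar w^+&=(z^+_0,\dots,z^+_{k-1},U_0\res(n+1),\dots,U_t\res(n+1)),\\
E^+&=\{(j,i)\mid j\le t,\ i<k',\ w^+_i=U_j\res(n+1)\}.
\end{align*}
Note that $E^+\subseteq E$.
\begin{enumerate}[label=(\alph*)]
\item If $E^+\ne E$, make a coding move.
\item If $E^+=E$, make a \emph{forcing move}: let $c_n$ be the least symbol that is
legal for~$\bar w^+$ in~$\cG'$ and such that $(\sigma c_n,\bar w^+)$ is winning in~$\cG'$
with rank less than~$r$. Replace $\bar z$ by~$\bar z^+$.
\end{enumerate}
In either subcase the phase continues with step $n+1$.

\subsection{The verification}

\begin{lemma}\label{lem:forcing}
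Suppose that step~$n$ of phase~$t$ makes a forcing move, and let $j\le t$. Then
$U_j\res(n+1)\notin X_n$, and $(\ell_j,\rho)\in Y_n$ implies $\rho=U_j\res(n+1)$.
\end{lemma}

\begin{proof}
The string $U_j\res(n+1)$ is a coordinate of~$\bar w^+$, so the first claim follows
from~\ref{L1}. If $(\ell_j,\rho)\in Y_n$, then by~\ref{L2} we have $\rho=w^+_i$ for
some~$i$ with $(j,i)\in E$. Since $E=E^+$, this string is $U_j\res(n+1)$.
\end{proof}

\begin{lemma}\label{lem:inv}
\ref{I1} and \ref{I2} hold at the start of every step.
\end{lemma}

\begin{proof}
They hold initially. The replacement in Case~2 preserves~\ref{I1} by the case
hypothesis. It preserves~\ref{I2} by the definition of~$M'$, since $U_j\res n$ is a
coordinate of~$\bar w$ for each $j\le t$. It remains to consider the two kinds of
move. For~\ref{I1} it suffices to show that $c_n$ is legal for~$\bar z^+$ in the
current game.

Consider a coding move. Rule~\ref{L1} is clear. Suppose that $j$ is not free and
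$\ell_j\in\dom M$. Then $U_j\res(n+1)=z^+_i$ for some~$i$. Every such~$i$ has
$z_i=U_j\res n$, and so lies in $M(\ell_j)$ by~\ref{I2}. This proves~\ref{L2}, and also
proves~\ref{I2} for~$j$ after the move. A free~$j$ receives a label outside $\dom M$.
If $j>n$, then $\ell_j\notin\dom M$ because $t\le n$.

Now consider a forcing move. Rule~\ref{L1} holds for~$\bar z^+$ because it holds
for~$\bar w^+$. Let $\ell\in\dom M$. If $\ell$ is not a current label, then
$M'(\ell)=\varnothing$, so $Y_n$ has no declaration with label~$\ell$. Otherwise
$\ell=\ell_j$ for some $j\le t$. Since $E^+=E$,
\[
\{i<k\mid z^+_i=U_j\res(n+1)\}=\{i<k\mid z_i=U_j\res n\}.
\]
By~\ref{I2} this is a nonempty subset of $M(\ell_j)$, so \ref{I2} is preserved. By
Lemma~\ref{lem:forcing}, the only string that can be declared with label~$\ell_j$ is
$U_j\res(n+1)$. Hence \ref{L2} holds too.
\end{proof}

\begin{lemma}\label{lem:ends}
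Every phase ends. If phase~$t$ ends in Case~2, then no initial segment of~$D$ lies
in~$T^t$.
\end{lemma}

\begin{proof}
Suppose that phase~$t$ never ends. Then Case~3 always applies, and the current game
does not change. The set~$E$ at each step of the phase after the first is the
set~$E^+$ of the step before. As $E$ is finite, Subcase~(a) applies only finitely
often. From then on $E$ and the labels are constant, so the trial game is constant.
But the rank of the trial position decreases at every step, which is impossible.

If the phase ends in Case~2, then $T^t\subseteq T$ at all later steps. The second
claim follows from~\ref{I1} and Lemma~\ref{lem:safe}.
\end{proof}

In particular, $f$ is total and $f\le_TK$. Since every phase ends with a coding move,
there are infinitely many coding moves.

\begin{lemma}\label{lem:v}
If step~$n$ belongs to phase~$t$, then $v_n\supseteq\alpha_t$.
\end{lemma}

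\begin{proof}
This is clear for coding moves. Suppose that a forcing move has
$v_n\not\supseteq\alpha_t$. Since $\sigma\notin T^t$, no extension of $\sigma c_n$ lies
in~$T^t$. The position $(\sigma c_n,\bar w^+)$ is winning in~$\cG'$, so it is also
winning in $(T,k',M')$.

On the other hand, $(\sigma c_n,\bar z^+)$ is safe in~$\cG$ by Lemma~\ref{lem:inv}. Put
$\pi(i)=i$ for $i<k$. For $k\le i<k'$, let $\pi(i)$ be the least $i'<k$ with
$z^+_{i'}=w^+_i$, if there is one. Let $\ell\in\dom M$ and $i\in M'(\ell)$. Then
$\ell=\ell_j$ for some $j\le t$, and $w^+_i=U_j\res(n+1)$ because $E=E^+$. By~\ref{I2}
at step $n+1$, the value $\pi(i)$ is defined and lies in $M(\ell)$. So
Lemma~\ref{lem:enlarge} shows that $(\sigma c_n,\bar w^+)$ is safe in $(T,k',M')$, a
contradiction.
\end{proof}

\begin{lemma}
There is a function $p\le_TJ$ such that $C$ and all the~$R_m$ are satisfied.
\end{lemma}

\begin{proof}
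Once $J_t\res m$ has settled, we have $m_{t+1}\ge\min\{m_t+1,m\}$. So $m_t\to\infty$.
Let $p(m)$ be the last~$t$ with $m_t\le m$. Since $m_{t+1}\le m_t+1$, we have
$m_{p(m)}=m$.

To compute $p(m)$ from $J\oplus K\equiv_TJ$, search for~$t$ with $m_t>m$ and
$J_t\res(m+1)=J\res(m+1)$. Then $m_u>m$ for all $u\ge t$, so $p(m)<t$, and we can find
$p(m)$ by inspection.

For $t\ge p(m)$ we have $m_{t+1}>m$, and so $J_{t+1}\res m=J_t\res m$. Therefore
$\alpha_{p(m)}=J\res m$, and $\alpha_t\supseteq J\res m$ for all $t\ge p(m)$. By
Lemma~\ref{lem:v}, every symbol chosen from phase $p(m)$ on has
$v\supseteq J\res m$. This proves~$C$.

Now let $t=p(m)$. If phase~$t$ ends in Case~1, then $f(t)=\Phi^D_m(t)+1$. Suppose that
it ends in Case~2, so that $f(t)=0$. If $\Phi^D_m(t)$ converged, then by the previous
paragraph a long enough initial segment of~$D$ would lie in~$T^t$. This contradicts
Lemma~\ref{lem:ends}. So $R_m$ holds.
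\end{proof}

\begin{lemma}
Every $S_j$ is satisfied.
\end{lemma}

\begin{proof}
Suppose first that $j$ is free at infinitely many coding moves. Then
$U_j\res(n+1)\in X_n$ for infinitely many~$n$. From phase~$j$ on, any such~$n$ is a
coding move by Lemma~\ref{lem:forcing}, and so has $\kappa_n=K\res(n+1)$. Searching for
large such~$n$ computes~$K$ from $D\oplus U_j$.

Otherwise the label~$\ell_j$ has a final value~$\ell$, and almost every coding move
makes a declaration with label~$\ell$. For almost all~$n$, any $(\ell,\rho)\in Y_n$ has
$\rho=U_j\res(n+1)$. This holds for coding moves by definition, and for forcing moves
by Lemma~\ref{lem:forcing}. Searching for these declarations computes~$U_j$ from~$D$.
\end{proof}

\begin{lemma}[Use bound]
The requirement~$G$ is satisfied.
\end{lemma}

\begin{proof}
At step~$n$ of phase~$t$ we have $t\le n$ and $k\le k'\le(n+1)^2$. The first components
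of the current game and the trial game are unions of targets~$T^u$ with $u\le t$.
Each~$T^u$ is determined by $u$, $m_u$, $\alpha_u$ and~$\sigma_u$, and these have size or
length at most~$n$. The labels involved have both entries at most~$n$. So from~$n$
alone we can compute a finite list containing every game that step~$n$ could use.

The step needs only the following information:
\begin{itemize}
\item the sets $J_u$ for $u\le n$, and $K\res(n+1)$;
\item the strings $U_j\res(n+1)$ for $j\le n$; and
\item which positions of length $n$ or $n+1$ are winning in the games on the list.
\end{itemize}
The last item is a finite set of $\Sigma^0_1$ questions, computable from~$n$. The rank
of a position known to be winning can be found without an oracle. Hence
$c_0\cdots c_n$ is computed from $K\oplus U$ with a use bounded computably in~$n$.
\end{proof}

By Lemma~\ref{lem:suffice}, this completes the proof of Theorem~\ref{thm:general}.

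\section{Splitting over a low$_2$ d.c.e.\ degree}\label{sec:split}

We now prove Theorem~\ref{thm:split}. Here the restoration of old computations is
used on the side of the $\omega$-c.e.\ sets, against a given d.c.e.\ set.

\subsection{The requirements}

Let $D$ be a low$_2$ set with a d.c.e.\ approximation~$D_s$. Martin's
theorem~\cite{Ma66}, relativized to~$D$, says that if $D\le_TZ$ and $D''\le_TZ'$, then
$Z$ computes a function dominating every total $D$-computable function. Apply it
with $Z=K$ to get such a function~$F$, and fix a computable approximation~$F_s$
to~$F$. Fix also an enumeration of~$K$ in which at most one number enters at each
stage.

We build $\omega$-c.e.\ sets $A_0,A_1$ whose symmetric difference is~$K$, and a
$\Delta^0_2$ set~$B$, meeting
\[
N_{e,i}:\ B\ne\Phi_e^{D\oplus A_i}\qquad(e\in\omega,\ i<2).
\]
Then the degrees $\ba_i$ of $D\oplus A_i$ are $\omega$-c.e., are incomplete, and join
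to~$\oh'$. Neither equals the degree of~$D$, since the other would then be~$\oh'$. So
this proves the theorem.

Each $N_{e,i}$ has infinitely many strategies $q=\langle e,i,j\rangle$, $j\in\omega$.
Smaller numbers have higher priority. A strategy may hold a \emph{witness}~$y$ and a
list of \emph{entries} $(r,\sigma,\rho,b)$. Such an entry records that
$\Phi_e^{\sigma\oplus\rho}(y)=b$ was seen at stage~$r$, where $\sigma$ and~$\rho$ are now
binary strings of equal length. The entry is \emph{current} at stage~$s$ if
$\sigma\subset D_s$. To \emph{initialize} a strategy is to cancel its witness and its
list.

\subsection{The construction}

The sets $A_0,A_1,B$ start empty. At stage~$s$ we do the following, in order.
\begin{enumerate}
\item If $x$ enters~$K$ at stage~$s$, change $A_0(x)$ and initialize every $q>x$.
\item Give each $q<s$ without a witness a witness larger than~$s$ and than all
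earlier witnesses. Then consider each $q=\langle e,i,j\rangle<s$, with witness~$y$.
Suppose that $q$ has no current entry, and that $\Phi_e^{D_s\oplus A_i}(y)$ halts
within~$s$ steps with value~$b$. Let $u$ be the maximum of its use and the lengths of
the strings already on $q$'s list. Add the entry $(s,D_s\res u,A_i\res u,b)$ to the
list.
\item Say that $q=\langle e,i,j\rangle$, with witness~$y$, \emph{requires attention} if it
has a current entry $(r,\sigma,\rho,b)$ with $r\le F_s(y)$, and either
$\rho\not\subset A_i$ or $B(y)=b$. The least such~$q$, if any, \emph{acts} as follows.
For each $x<|\rho|$ with $A_i(x)\ne\rho(x)$, it changes both $A_0(x)$ and $A_1(x)$. It
sets $B(y)\ne b$, and it initializes every $q'>q$.
\end{enumerate}

When an entry is added, its string~$\sigma$ is at least as long as the earlier ones
and extends none of them. So the strings~$\sigma$ on one list are pairwise
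incomparable, and at most one entry is current at a time. Also, the symmetric
difference of $A_0$ and~$A_1$ always equals the part of~$K$ enumerated so far.

\subsection{The verification}

\begin{lemma}\label{lem:changes}
The pair $(A_0(x),A_1(x))$ changes at most $2^{x+1}$ times.
\end{lemma}

\begin{proof}
Call a change of this pair an \emph{event}. Until $x$ enters~$K$, both bits are~$0$
and no entry records a different value. So the first event, if there is one, is the
entry of~$x$ into~$K$. All later events are caused by strategies.

A strategy that is initialized at one event cannot cause the next event. Indeed,
all its entries are then listed after the former event, and they record the present
value at~$x$. So the strategies causing the successive events form a nonincreasing
sequence of numbers at most~$x$. It now suffices to show that if $c$ events precede
the first event caused by $q=\langle e,i,j\rangle$, then $q$ causes at most~$c$ events.

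Let $q$ cause events at stages $s_1<s_2<\cdots$, using entries
$(r_h,\sigma_h,\rho_h,b_h)$ for $h=1,2,\dots$. These events are consecutive, so
$\rho_{h+1}(x)\ne\rho_h(x)$. Hence entry $h+1$ was listed before the event at
stage~$s_h$. So entries $h$ and $h+1$ are distinct members of one list, and
$\sigma_h$ and~$\sigma_{h+1}$ are incomparable.

Suppose that $r_h<r_{h+1}$. Then $r_h<r_{h+1}<s_h<s_{h+1}$, and at these four stages
the approximation to~$D$ extends $\sigma_h,\sigma_{h+1},\sigma_h,\sigma_{h+1}$ in turn. It
therefore changes three times at some argument, which is impossible.

Thus $r_1>r_2>\cdots$. There is an event between the listing of entry $h+1$ and the
listing of entry~$h$, since they record different values at~$x$. There is another
between the listing of entry~$1$ and the event at stage~$s_1$. These events are
distinct, and all precede the first event caused by~$q$. So $q$ causes at most~$c$
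events.
\end{proof}

\begin{lemma}\label{lem:finite}
Each strategy is initialized finitely often and requires attention finitely often.
\end{lemma}

\begin{proof}
Assume this for all strategies of higher priority than $q=\langle e,i,j\rangle$. Then
$q$ is initialized finitely often, so it has a final witness~$y$. From some stage on
it acts whenever it requires attention.

Only finitely many entries for~$y$ have $r\le\max_sF_s(y)$. Let $u$ bound the lengths
of their strings. Go to a later stage by which they have all been listed, and after
which $F_s(y)$, $D_s\res u$ and $A_i\res u$ do not change. Such a stage exists by
Lemma~\ref{lem:changes}. From then on $q$ can require attention through only one
entry, and acting can change only~$B(y)$. So $q$ acts at most once more.
\end{proof}

Only the strategy with witness~$y$ changes~$B(y)$. It follows that $B$ is
$\Delta^0_2$.

\begin{lemma}
Every $N_{e,i}$ is satisfied.
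\end{lemma}

\begin{proof}
Suppose that $B=\Phi_e^{D\oplus A_i}$. We define a function $g\le_TD$. If $y$ is never
a witness of a strategy $\langle e,i,j\rangle$, put $g(y)=0$. This case is decidable,
since $y$ can be chosen only before stage~$y$. Otherwise let $g(y)$ be the first
stage at which either $y$ is cancelled or an entry with $\sigma\subset D$ is listed
for~$y$.

To see that $g$ is total, suppose that $y$ is never cancelled. From some stage on,
the computation examined in part~(2) is the true one. So the lengths of the strings
listed for~$y$ have a bound~$u$. Once $D_s\res u$ has also settled, the list has a
current entry after part~(2), and this entry has $\sigma\subset D$.

The final witnesses of the strategies $\langle e,i,j\rangle$, $j\in\omega$, are
distinct. Since $F$ dominates~$g$, one of them, say~$y$, has $g(y)\le F(y)$. Let
$(r,\sigma,\rho,b)$ be the entry listed for~$y$ at stage $r=g(y)$. At almost every
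stage~$s$ it is current and $r\le F_s(y)$. By Lemma~\ref{lem:finite}, we must have
$\rho\subset A_i$ and $B(y)\ne b$. But then $\Phi_e^{D\oplus A_i}(y)=b\ne B(y)$, a
contradiction.
\end{proof}

This proves Theorem~\ref{thm:split}.

\section{Final remarks}

Lowness in Theorem~\ref{thm:main} cannot be improved to \emph{superlowness}, that is,
to $D'\le_\wtt K$. The usual construction of a generic set shows this.

\begin{proposition}
No superlow set has maximal $\omega$-c.e.\ degree.
\end{proposition}

\begin{proof}
Let $D$ be superlow. Build a set~$H$ that is $1$-generic relative to~$D$, one bit at a
time. To treat the $e$th $D$-c.e.\ set of strings, ask~$D'$ whether it contains an
extension of the current string. If it does, follow the first one enumerated,
asking~$D'$ for its successive bits and for where it ends. In either case append
a~$0$ and pass to $e+1$.

The questions needed for the first~$n$ bits come from a finite set computable
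from~$n$. So $H\le_\wtt D'\le_\wtt K$. By genericity, $H\nleq_TD$ and
$(D\oplus H)'\equiv_TD'\oplus H\equiv_TK$. Hence $D<_TD\oplus H<_TK$.
\end{proof}

Theorem~\ref{thm:general} also applies above level~$\omega$. Let $\gamma=\omega^\beta$
with $1\le\beta<\varepsilon_0$, and write ordinals in Cantor normal form. Following
Downey and Greenberg~\cite{DG20}, a set is \emph{$\gamma$-c.a.} if it has a computable
approximation that carries, at each argument, a computable nonincreasing sequence
of ordinals below~$\gamma$ which drops at every change.

\begin{theorem}
Every degree that is c.e.\ in and above~$\oh'$ is the jump of a degree that is maximal
among the incomplete degrees of $\gamma$-c.a.\ sets.
\end{theorem}

\begin{proof}
Repeat the proof of Lemma~\ref{lem:list}, with the initial ordinal at~$x$ in place of
the bound $\varphi_b(x)$, following the approximation for as long as it obeys its
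ordinals. This gives a $\gamma$-c.a.\ set $U=\bigoplus_jU_j$ whose columns represent all
degrees of $\gamma$-c.a.\ sets. The set~$D$ of Theorem~\ref{thm:general} is
$\le_\wtt K\oplus U$. Any such set is $\gamma$-c.a.: use the natural sum of the ordinals
attached to the finitely many bits below the use, which is less than~$\gamma$.
\end{proof}

The $\omega$-c.e.\ sets in Section~\ref{sec:split} may have to return to an old value
many times, so that argument does not give d.c.e.\ sets. The following remains open.

\begin{question}
Is there a low$_2$ maximal d.c.e.\ degree?
\end{question}

\end{document}
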